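\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cQ{\mathcal Q}
\def\cW{\mathcal W}
\def\fa{\mathfrak a}
\def\Falg{\cF_{\textup{alg}}}
\def\CFK{\mathit{CFK}}
\def\CFL{\mathit{CFL}}
\def\HFLhat{\widehat{\mathit{HFL}}}
\def\HFKhat{\widehat{\mathit{HFK}}}
\def\bn{\mathbf n}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{org}{Organization}

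\title{On the image of the concordance group in knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $\varepsilon$-equivalence classes of knot Floer complexes come from knots in $S^3$. Every class allowed by the formal properties of the complex occurs. That is, $\cF=\Falg$, which answers a question of Hancock, Hom, and Newman.
\end{abstract}
\maketitle

\section{Introduction}

The smooth concordance group $\cC$ is made of oriented knots in $S^3$, added by connected sum, with a knot set to zero when it bounds a smooth disk in $B^4$. Many of its best understood invariants are read from the knot Floer complex of Ozsv\'ath--Szab\'o \cite{OSknot} and Rasmussen \cite{Ras}. Hom \cite{Hom} used her invariant $\varepsilon$ to put an equivalence relation on these complexes. The classes of knots form a totally ordered quotient $\cF$ of $\cC$, and the Archimedean classes of $\cF$ index the \emph{knot Floer filtration} of $\cC$.

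Hancock, Hom, and Newman \cite{HHN} placed $\cF$ inside a group $\Falg$, built in the same way from all complexes having the formal properties of a knot Floer complex. They left open whether the two groups agree. Dai, Hom, Stoffregen, and Truong \cite{DHST} later showed that each class has a unique \emph{standard complex} as a representative, described by a finite sequence of nonzero integers. The question thus became which sequences come from knots. Two conditions are necessary. The sequence must be symmetric, and the standard complex, which is defined over $\F[U,V]/(UV)$, must lift to $\F[U,V]/(U^2V^2)$. Following Popovi\'c \cite{Pop}, we call a complex with such a lift \emph{partially realizable}. We show that there is no other obstruction.

\begin{Theorem}\label{thm:main}
The groups $\cF$ and $\Falg$ are equal. Specifically, the following are equivalent for a standard complex $S$:
\begin{enumerate}
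\item $S$ is $\varepsilon$-equivalent to the knot Floer complex of a knot in $S^3$.
\item The class of $S$ lies in $\Falg$.
\item $S$ is symmetric and partially realizable.
\end{enumerate}
\end{Theorem}

Condition (3) asks for a solution to a finite system of linear equations over $\F$, and Popovi\'c gives a quick algorithm for deciding it. It holds automatically in the following cases, stated in the notation of \cite{HHN}.

\begin{Corollary}\label{cor:main}
Let $a_1,\dots,a_m$ be nonzero integers. If all of them are positive, or if none is $\pm1$, then $[a_1,\dots,a_m]$ is the class of a knot in $S^3$.
\end{Corollary}

Theorem \ref{thm:main} also shows that the knot Floer filtration is indexed by the full set of Archimedean classes of $\Falg$, so that its structure is a question of pure algebra. In the language of \cite{HW,Han}, the theorem determines which immersed curves occur as the distinguished component $\gamma_0$ of a knot in $S^3$.

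Earlier realization results treat particular families, mostly built from torus knots and Whitehead doubles by cabling and connected sum \cite{Hom,HHN,Tob,DHST,HW}. The closest work to ours is that of Popovi\'c \cite{Pop}, who settled the algebraic half of the problem: partial realizability characterizes the classes that lift to $\F[U,V]$. He remarked that he knew of no symmetric class of this kind that fails to come from a knot. Our contribution is the implication (3)$\Rightarrow$(1). By contrast, the homotopy type of a knot Floer complex does obey restrictions beyond the formal ones \cite{HeW}.

The proof uses the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, in the form given by Zemke \cite{Zem}. For a negative definite surgery, the formula is a sum over the cubes of a lattice. When each cube contributes one generator, the result is a lattice complex like those of \cite{Nem,OSS,BLZ}. We cannot compute most of the cubes for the links that we need. Instead we insert tangles of large signature, which push the unwanted cubes into very low gradings. What remains is an explicit cubical complex that we are largely free to design.

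Two difficulties arise. First, a cubical complex lives in non-negative homological degrees, and a standard complex need not. We correct this by adding a class that lifts $S$ to high degree. Second, the lattice complex contains many other pieces besides the one we design, and any of them might determine the $\varepsilon$-equivalence class. We rule them out by arranging that the first arrow, of length one, can occur only at the start of our piece or of its conjugate.

The argument works modulo $UV$. It does not determine the image of $\cC$ in the finer stable equivalence group of complexes over $\F[U,V]$, and it gives no useful bound on the genus of the knots.

\begin{org}
Section \ref{sec:background} recalls standard complexes and the link surgery formula. Sections \ref{sec:tensor} and \ref{sec:cubical} are algebraic: we move a standard complex into non-negative degrees and then model it by a cubical complex. In Section \ref{sec:floer} we build knots whose Floer complexes agree with a given lattice complex above a given grading. Section \ref{sec:realization} chooses the lattice and proves Theorem \ref{thm:main}. Coefficients are in $\F=\Z/2\Z$.
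\end{org}

\section{Background}\label{sec:background}

\subsection{Knot-like complexes and concordance}
Let $R=\F[U,V]$ and $\cR=R/(UV)$. Complexes are bigraded by $(\gr_U,\gr_V)$, with $U$, $V$, and $\partial$ of bidegrees $(-2,0)$, $(0,-2)$, and $(-1,-1)$. We say that an element has \emph{degree} $d$ and \emph{weight} $U^aV^b$ to indicate the bigrading $(d-2a,d-2b)$. The \emph{conjugate} $\overline C$ of $C$ is obtained by exchanging $U$ with $V$ and $\gr_U$ with $\gr_V$. We write $\CFK(K)$ for the knot Floer complex over $R$.

A finitely generated free complex $C$ over $\cR$ is \emph{knot-like} if $H_*(C/U)$ modulo torsion is a copy of $\F[V]$ in $\gr_U=0$, and the same holds for $\overline C$. Two such complexes are \emph{locally equivalent} if there are bigraded chain maps in both directions that induce isomorphisms on $H_*(\,\cdot\,/U)$ modulo torsion. This is the same relation as $\varepsilon$-equivalence, and the classes $[C]$ form an abelian group under tensor product \cite[Sections 2 and 3]{DHST}.

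The subgroup $\cF$ consists of the classes $[\CFK(K)/UV]$. The subgroup $\Falg$ consists of the classes $[C/UV]$, where $C$ is a finitely generated free complex over $R$ such that $C\simeq\overline C$ and $C/UV$ is knot-like.

A complex over $\cR$ is \emph{reduced} if $\partial=\partial_U+\partial_V$ with $\partial_U$ divisible by $U$ and $\partial_V$ by $V$. To give an isomorphism of reduced complexes is to give isomorphisms of the \emph{horizontal complexes} $C/V$ and of the \emph{vertical complexes} $C/U$ that agree modulo $(U,V)$.

\subsection{Standard complexes}
Let $a_1,\dots,a_{2m}$ be nonzero integers. The associated \emph{standard complex} $S$ has basis $x_0,\dots,x_{2m}$ over $\cR$, with one arrow between $x_{i-1}$ and $x_i$ for each $i$. For odd $i$ the arrow has coefficient $U^{|a_i|}$, and it points to $x_{i-1}$ exactly when $a_i>0$. For even $i$ it has coefficient $V^{|a_i|}$, and it points to $x_i$ exactly when $a_i>0$. These are the signs of \cite{HHN}, under which staircases have positive entries.

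We call $S$ \emph{symmetric} if $a_i=a_{2m+1-i}$ for all $i$. Its class is then written $[a_1,\dots,a_m]$, and we put $\bar x_i=x_{2m-i}$ and $\tau(S)=a_1+\dots+a_m$. We give $x_0$ degree $0$ and weight $V^{\tau(S)}$. Degrees and weights of the other generators are fixed by requiring that $\partial$ lower degree by one and preserve weight. Then $\bar x_0$ has degree $0$ and weight $U^{\tau(S)}$.

\begin{theorem}[{\cite[Theorem 6.1 and Corollary 6.2]{DHST}}]\label{thm:DHST}
A reduced knot-like complex $C$ is locally equivalent to a unique standard complex $S$, and $S$ is a direct summand of $C$. If $C\simeq\overline C$, then $S$ is symmetric.
\end{theorem}

A free complex over $\cR$ is \emph{partially realizable} if its differential lifts to a homogeneous endomorphism $\hat\partial$ of a free $R$-module with $\hat\partial^2\equiv0\pmod{U^2V^2}$.

\begin{lemma}[cf.\ \cite{Pop}]\label{lem:partial}
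Tensor products and direct summands of partially realizable complexes are partially realizable.
\end{lemma}

\begin{proof}
For a tensor product use $\hat\partial\otimes1+1\otimes\hat\partial$. For a summand, write $\hat\partial$ in a basis adapted to the splitting. The off-diagonal blocks are divisible by $UV$, so each diagonal block squares to zero modulo $U^2V^2$.
\end{proof}

\subsection{The link surgery formula}
Let $\CFL(L)$ be the link Floer complex \cite{OSlink}, with variables $U_i,V_i$ for each component. Let $\delta$ be the Maslov grading minus the sum of the Alexander gradings. Every variable lowers $\delta$ by one. So in a minimal model, $\delta$ is at most its maximum on $\HFLhat(L)$, which we denote by $\delta_{\max}(L)$.

Fix $\bn=(n_1,\dots,n_N)$ with each $n_i\ge0$. We call $n_i$ the \emph{multiplicity} of the $i$th coordinate. The \emph{weight} of $z\in\Z^N$ is
\begin{equation}\label{eqn:weight}
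w(z)=\prod_{i=1}^N U^{\binom{z_i+1}2}V^{\binom{z_i-n_i+1}2},
\end{equation}
where $\binom x2=x(x-1)/2$ for every integer $x$.

\begin{theorem}[{\cite{MO}, \cite[Corollary 9.2 and Section 10]{Zem}}]\label{thm:surgery}
Let $K\cup L_1\cup\dots\cup L_N\subset S^3$, where $K$ is an unknot and $L=\bigcup L_i$ is a framed link whose surgery is $S^3$. Suppose that, for a basis $u_1,\dots,u_N$ of $\Z^N$, the linking matrix of $L$ is $(-u_i\cdot u_j)$ and $\lk(K,L_i)=\bn\cdot u_i$. Let $K'$ be the image of $K$ after surgery. Then $\CFK(K')$ is homotopy equivalent over $R$ to a complex $\bigoplus_Q A_Q$, indexed by the cubes $Q=z+\sum_{i\in I}[0,1]u_i$ with $z\in\Z^N$, such that:
\begin{enumerate}
\item Up to homotopy equivalence and a grading shift, $A_Q$ is the part of $\CFL(K\cup L_I)$ in which the Alexander gradings of $L_I=\bigcup_{i\in I}L_i$ take certain fixed values.
\item The differential takes $A_Q$ to the sum of the $A_{Q'}$ over the faces $Q'\subseteq Q$. The maps to the two facets in direction $i$ are localization at $V_i$ and at $U_i$, followed by homotopy equivalences. They become quasi-isomorphisms on inverting $UV$.
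\item For a vertex $z$, $A_z\simeq R$ is generated in degree $0$ and weight $w(z)$. On a general $A_Q$,
\[ \tfrac12(\gr_U+\gr_V)=\delta-\deg w(z)+\lambda_I(z). \]
Here $\deg$ is total degree, and $\lambda_I$ is an affine function. It involves only the vectors $u_i$ with $i\in I$ and the coordinates of $z$ and $\bn$ in their supports.
\end{enumerate}
\end{theorem}

Part (3) is the absolute grading formula written in coordinates. The vertex $z$ corresponds to the Spin$^c$ structure on the trace with $c_1=\pm(2z_i+1)_i$. Its gradings are $(c_1^2+N)/4$ and $((c_1-2\Sigma)^2+N)/4$, where $\Sigma$ is dual to a capped-off disk for $K$. The cited results use completed complexes. Since the linking matrix is negative definite, only finitely many cubes contribute to each bigrading, and we may use direct sums.

\section{Tensor Products of Standard Complexes}\label{sec:tensor}

We begin with a situation in which a tensor product simply inserts one complex into the middle of another. This extends the phenomenon of \cite[Lemma 3.1]{HHN} beyond staircases.

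Let $S$ be a symmetric standard complex with basis $\{x_i\}$ and arrows of length at most $\lambda$. Let $Y$ be a symmetric standard complex with basis $\{y_i\}$ and sequence $b_1,\dots,b_{2n}$. Suppose that, for some $r$ with $1\le r\le n/2$,
\begin{equation}\label{eqn:steep}
|b_{2i-1}|=1\quad\text{and}\quad |b_{2i}|>\lambda\qquad\text{for }1\le i\le r.
\end{equation}
Call $y_0,\dots,y_{2r-1}$ the \emph{head} of $Y$, and call $\bar y_0,\dots,\bar y_{2r-1}$ the \emph{tail}. Let $Y'$ consist of the remaining generators and the arrows among them.

Define $Y[S]$ to be $S\otimes Y'$ with the head attached at $x_0\otimes y_{2r}$ and the tail attached at $\bar x_0\otimes\bar y_{2r}$, by the same arrows as in $Y$. If $Y'$ has one generator, then $Y[S]$ is the standard complex obtained by inserting the sequence of $S$ in the middle of that of $Y$.

\begin{lemma}\label{lem:insert}
If $S$ is partially realizable, then $Y[S]$ is a direct summand of $S\otimes Y$, and $[Y[S]]=[S]+[Y]$.
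\end{lemma}

\begin{proof}
The head is a union of horizontal arrows of length one. Let $\beta\colon Y\to Y$ send the target of each of these arrows to its source, and kill all other generators. Write a lift of the differential of $S$ as $\hat\partial=\partial_V+U\Phi+U^2(\cdots)$, with $\Phi$ defined over $\F[V]$. Then $\Phi$ commutes with $\partial_V$. Its reduction $\Phi_0$ modulo $V$ records the horizontal arrows of length one.

On the horizontal complex of $S\otimes(\text{head})$, the automorphism $1+(\partial_U/U)\otimes\beta$ conjugates the differential to $1\otimes\partial_U$. It reduces to $1+\Phi_0\otimes\beta$ modulo $U$. We need a vertical automorphism with the same reduction.

Write $S/U=\F[V]x_0\oplus S'$, where $S'$ is spanned by the other generators. Multiplication by $V^\lambda$ is null-homotopic on $S'$. By parity of the grading, $\Phi$ has no component from $x_0$ to $x_0$. Hence $V^\lambda\Phi=[\partial_V,H]$ for some $H$. By \eqref{eqn:steep}, $[\partial_V,\beta]=V^{\lambda+1}\beta'$ for some $\beta'$, and $\beta'$ commutes with $\partial_V$. Therefore
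\[ 1+\Phi\otimes\beta+VH\otimes\beta' \]
is an automorphism of the vertical complex, and it reduces to $1+\Phi_0\otimes\beta$.

Next let $y\to V^cy'$ be one of the first $r$ vertical arrows of $Y$, so that $c>\lambda$. The induced map $S'\otimes y\to S'\otimes y'$ has a null-homotopy divisible by $V$. It can therefore be removed by a vertical automorphism that is the identity modulo $V$.

Make the conjugate changes on the tail. In each of the horizontal and vertical complexes, the two sets of changes take place on different summands. So $S\otimes Y$ is isomorphic to the complex obtained from it by deleting two kinds of arrows, together with their conjugates on the tail: the horizontal arrows of $S$ over the head, and the first $r$ vertical arrows of $Y$ over $S'$. This complex is the direct sum of $Y[S]$ and a collection of boxes. The boxes become acyclic on inverting either variable.
\end{proof}

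We now choose $Y$ so that its middle generator has high degree. The pattern is borrowed from the immersed curves of cables \cite{HW}. For $k\ge1$ and $q\ge2$, let $Y$ be the symmetric standard complex with
\begin{equation}\label{eqn:Y}
[Y]=[(1,q,1,-q-2)^k,1,q,1,q],\qquad t=\tau(Y)=2q+2.
\end{equation}
The exponent $k$ denotes repetition. For $0\le j\le k$, the degrees and weights are as follows.
\[
\begin{array}{c|cccc}
 & y_{4j} & y_{4j+1} & y_{4j+2} & y_{4j+3}\\ \hline
\text{degree} & 2j & 2j+1 & 2j & 2j+1\\
\text{weight} & U^{2j}V^{t+2j} & U^{2j+1}V^{t+2j} & U^{2j+1}V^{t+2j-q} & U^{2j+2}V^{t+2j-q}
\end{array}
\]
The middle generator $y_{4k+4}$ has degree $2k$ and weight $(UV)^{2k+2}$. We take $Y'$ to be this one generator.

\begin{lemma}\label{lem:climb}
Let $S$ be a symmetric, partially realizable standard complex with $\tau(S)=0$. Let $q$ exceed the lengths of its arrows, and let $k$ be sufficiently large. Then $P=Y[S]$ is a symmetric, partially realizable standard complex with $[P]=[S]+[Y]$. Moreover:
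\begin{enumerate}
\item The only generators of degree at most $1$ are $y_0,\dots,y_3$ and $\bar y_0,\dots,\bar y_3$.
\item Every generator of positive degree, other than $y_1$ and $\bar y_1$, has weight divisible by $U^2V^2$.
\item The only generator with $\gr_U\ge0$ is $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $Y$ by adding an arrow $y_i\to UV^2y_{i-3}$ for each even $i$ with $4\le i\le4k+2$, together with the conjugate arrows. Then $\hat\partial^2y_i=U^2V^2y_{i-4}$ for $4\le i\le4k+3$, and $\hat\partial^2y_i=0$ for the other $i\le4k+4$. So $Y$ is partially realizable, and the first assertion follows from Lemmas \ref{lem:partial} and \ref{lem:insert}.

In $P$, the degrees of $S$ are raised by $2k$ and its weights are multiplied by $(UV)^{2k+2}$. Properties (1)--(3) now follow from the table when $k$ is large.
\end{proof}

\section{Cubical Models of Standard Complexes}\label{sec:cubical}

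Throughout this section, $P$ is as in Lemma \ref{lem:climb}. We regard it as a complex of $R$-modules.

A \emph{weighted complex} is a finite CW complex $X$ with a monomial $w(e)$ for each cell $e$, such that $e$ is attached to cells whose weights divide $w(e)$. Its chain complex $C(X)$ is the free $R$-module on the cells, with differential
\[ \partial_1e=\sum_{e'}[e:e']\,\frac{w(e)}{w(e')}\,e'. \]
The part of $C(X)$ of weight $m$ is the cellular chain complex of the subcomplex of cells whose weights divide $m$. If all weights lie in an ideal $\fa$, then sending each vertex to its weight defines a chain map $C(X)\to\fa$. Set
\[ \fa=(V^t,\,UV^{t-q},\,U^2V^2,\,U^{t-q}V,\,U^t),\qquad \fa'=(UV^{t+1},\,U^2V^2,\,U^{t+1}V). \]

\begin{lemma}\label{lem:simplicial}
There is a weighted flag simplicial complex $\Delta$, with weights in $\fa'$, such that $\Cone(C(\Delta)\to\fa)$ is quasi-isomorphic to $P$. The weight of each simplex is the least common multiple of the weights of its vertices.
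\end{lemma}

\begin{proof}
We first present the homology of $P$. The cycles form a direct sum of cyclic modules with monomial annihilators. These are generated by $x$ if the generator $x$ has no outgoing arrow, by $Vx$ if it has only a horizontal one, and by $Ux$ if it has only a vertical one. The boundary of a generator has at most two terms. So each $H_d(P)$ has a presentation $F^d_1\to F^d_0$ in which every relation has one or two terms. In other words, $F^d_1\to F^d_0$ is the reduced chain complex of a weighted pointed graph $\Gamma_d$. For $d\ge1$ its weights are divisible by $U^2V^2$, by Lemma \ref{lem:climb}(2), and we give the base point that weight. The kernel $F^d_2$ is free, because $R$ has global dimension two.

In low degrees, Lemma \ref{lem:climb}(1) gives explicit answers. We have $H_0(P)\cong\fa/\fa'$. The module $H_1(P)$ is the sum of a copy of $R/(U,V^{q+1})$, generated by $Vy_3$, and its conjugate. We use this presentation for $d=1$, so that $\Gamma_1$ is a wedge of two circles. For $d=0$ we use instead the resolution $F^0=\Cone(G'\to G)$, where $G$ and $G'$ are the staircase resolutions of $\fa$ and $\fa'$.

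Place $F^d_i$ in degree $d+i$. Lift $F^d_0$ to cycles in $P$, and lift $F^d_1$ to chains that bound the relations. Each generator of $F^d_2$ then gives a cycle of degree $d+1$, whose class we lift to $F^{d+1}_0$. This produces a quasi-isomorphism $F=\bigoplus F^d_i\to P$. The differential of $F$ is that of the resolutions plus maps $\kappa_d\colon F^d_2\to F^{d+1}_0$. Since $G$ is a subcomplex, $F=\Cone(C'\to G)$, where $C'$ is $F/G$ with degrees lowered by one. We realize $C'$ by a weighted complex.

Start with the wedge of the reduced suspensions $\Sigma^{d-1}\Gamma_d$ for $d\ge1$. Its base point accounts for the generator $U^2V^2$ of $G'$. A generator of $F^d_2$ with $d\ge1$ has as its boundary a $d$-cycle in $\Sigma^{d-1}\Gamma_d$ plus a sum of bottom spheres of $\Sigma^d\Gamma_{d+1}$. This cycle is represented by a map from $S^d$ into the subcomplex of the appropriate weight. For $d\ge2$ this holds because a suspended graph is a wedge of spheres. For $d=1$ it holds because both circles of $\Gamma_1$ contain the base point. Attach a cell along each such map.

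Finally add two vertices, for the generators $UV^{t+1}$ and $U^{t+1}V$ of $G'$. Consider the relation of $G'$ of weight $U^2V^{t+1}$. By weight, its image under $\kappa_0$ is either zero or a monomial multiple of $Vy_3$. It is therefore realized by an edge from the first new vertex to the base point, or to the vertex of $\Gamma_1$ corresponding to $Vy_3$. The other relation is treated in the same way. The resulting complex $X$ has $C(X)\cong C'$, compatibly with the maps to $\fa$.

Replace the cells of $X$ one at a time by simplicial mapping cones, as in \cite[Theorem 2C.5]{Hat}. Give each new simplex the weight of its cell. Take $\Delta$ to be the barycentric subdivision of the result.
\end{proof}

A \emph{clause} is an inequality $\xi\le\xi'$, where $\xi$ and $\xi'$ are two distinct $\{0,1\}$-valued variables, each possibly replaced by its complement. The \emph{solution complex} of a set of clauses is the union of those faces of the unit cube whose vertices all satisfy the clauses. Two variables that span a square in it cannot occur together in a clause.

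Choose $D\ge t$ so that every weight of $\Delta$ divides $(UV)^D$. Take variables $\mu_i$ and $\nu_i$ for $1\le i\le D$, and a variable $\rho_u$ for each vertex $u$ of $\Delta$. Impose the following clauses:
\begin{itemize}
\item $\mu_{i+1}\le\mu_i$ and $\nu_{i+1}\le\nu_i$;
\item $1-\mu_i\le\nu_j$ whenever $U^{i-1}V^{j-1}\notin\fa$;
\item $\rho_u\le\mu_a$ and $\rho_u\le\nu_b$, where $w(u)=U^aV^b$;
\item $\rho_u\le1-\rho_{u'}$ whenever $u$ and $u'$ are not adjacent.
\end{itemize}
Call the solution complex $\cQ$ the \emph{core}. A vertex of $\cQ$ consists of a monomial $m=U^{\sum\mu_i}V^{\sum\nu_i}\in\fa$ and a possibly empty simplex $I$ of $\Delta$ whose weight divides $m$. Give this vertex the weight $m\,(UV)^{-g|I|}$, where $g$ exceeds the number of variables plus one. Give each cell the least common multiple of the weights of its vertices.

Let $\cQ'$ be the union of the cells on which some $\rho_u$ is identically $1$, and put $C_\cQ=C(\cQ)/C(\cQ')$. This quotient recovers $\Delta$ as a descending link, in the sense of \cite{BB}. Let $\alpha_0$ and $\alpha_1$ be the vertices $(V^t,\emptyset)$ and $(U^t,\emptyset)$.

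\begin{lemma}\label{lem:core}
There are chain maps $P\to C_\cQ/UV$ and $C_\cQ/UV\to P$ that match $y_0$ with $\alpha_0$ and $\bar y_0$ with $\alpha_1$.
\end{lemma}

\begin{proof}
A generator of $C_\cQ$ is a pair $(c,I)$. Here $c$ is a cell of the grid of monomials in $\fa$ dividing $(UV)^D$, and $w(I)$ divides the lowest corner of $c$. The weight of $(c,I)$ is the highest corner of $c$.

Map $(c,I)$ to $(c/w(I))\,I$ if $c$ is a vertex, and to zero otherwise, reading the empty simplex as $1\in R$. This is a chain map $C_\cQ\to\Cone(C(\Delta)\to\fa)$. For fixed $I$ and fixed total weight, the cells $c$ that occur form an upward closed region in a rectangle, which is empty or contractible. So the map is a quasi-isomorphism. Since $C_\cQ$ is a bounded complex of free modules, Lemma \ref{lem:simplicial} gives a quasi-isomorphism $\pi\colon C_\cQ\to P$. By weight, $\pi(\alpha_0)=y_0$ and $\pi(\alpha_1)=\bar y_0$. The reduction of $\pi$ modulo $UV$ is the second map.

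For the first map we use a construction familiar from modules over hypersurfaces \cite{Eis}. Let $(\hat P,\hat\partial)$ be a lift of $P$ with $\hat\partial^2=U^2V^2\chi$. Let $E$ be the sum of $\hat P$ and a second, primed copy, with
\[ \partial x=\hat\partial x+UV(\chi x)',\qquad \partial x'=UVx+(\hat\partial x)'. \]
Then $\partial^2=0$, because $\chi$ commutes with $\hat\partial$. The projection $E\to P$ is onto, and its kernel is freely spanned by the elements $x'$ and $\partial x'$, so is acyclic. Hence $\pi$ lifts to a quasi-isomorphism $C_\cQ\to E$. This is a homotopy equivalence, since both complexes are finitely generated and free.

Now $E/UV$ is the direct sum of $P$ and a copy of $P$ shifted by $(-1,-1)$. The inclusion of the first summand gives a chain map $P\to C_\cQ/UV$. By Lemma \ref{lem:climb}(3), the homology of $E/UV$ in the bigrading of $y_0$ is one-dimensional. So $y_0$ is sent to a cycle homologous to $\alpha_0$, and likewise $\bar y_0$ to a cycle homologous to $\alpha_1$. After a homotopy, the images are exactly $\alpha_0$ and $\alpha_1$.
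\end{proof}

\section{Floer Complexes of Selected Surgeries}\label{sec:floer}

We first describe the tangle that lowers gradings. Given two components of a link, push a finger from the first alongside the second. We then see three parallel strands, the left two of which are joined at the top. Insert the braid
\[ (\beta_2^2\beta_1^{-2}\beta_2^{-2}\beta_1^{-2})^k, \]
where $\beta_1$ and $\beta_2$ are the standard generators of the braid group. We call the result a \emph{$k$-clasp}.

A $k$-clasp changes no linking number, and it disappears when either component is deleted. It is undone by cancelling each $\beta_1^{-2}$ with a right-handed full twist. Equivalently, it is undone by blowing down $2k$ circles of framing $-1$, each of which links every component zero times.

\begin{lemma}\label{lem:clasp}
Let $L(k)$ be obtained from a fixed link by inserting $k$-clasps at a fixed nonempty set of places. Then $\delta_{\max}(L(k))\le c-k$, for a constant $c$ independent of $k$.
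\end{lemma}

\begin{proof}
The full twist $\beta_1\beta_2^2\beta_1\beta_2^2$ is central and can be pulled off the end of the finger. Modulo the full twist, the inserted braid equals $(\beta_2^2\beta_1^{-1})^{2k}$. Use this form in a diagram of $L(k)$. The two strands of the finger are oppositely oriented, so each clasp contains $2k$ negative crossings. Its all-$B$ resolution contains $4k-1$ closed circles. Let $n_\pm$ count the crossings of each sign in the whole diagram, and let $s_B$ count the circles of its all-$B$ resolution. Then $n_--s_B\le c'-2k$ for a constant $c'$.

For a knot, $\HFKhat$ is the homology of a complex generated by Kauffman states \cite{OSalt}. A state determines a resolution with one circle, and its value of $2\delta$ is the number of $B$-smoothings minus $n_+$. Such a resolution has at least $s_B-1$ smoothings of type $A$. So $2\delta\le n_--s_B+1$, as in \cite{DL}.

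For a link, $\HFLhat$ with its Alexander gradings collapsed is $\HFKhat$, up to a fixed shift \cite{OSlink}. The skein exact triangle \cite{OSknot} bounds $\delta_{\max}$, up to a constant, by its values on the two links obtained by inserting a crossing between different components. Do this away from the clasps until one component remains. This changes $n_--s_B$ by a bounded amount.
\end{proof}

\begin{definition}\label{def:system}
A \emph{lattice system} consists of multiplicities $\bn$, vectors $v_1,\dots,v_r\in\Z^N$ called \emph{moves}, and a set of pairs of moves called \emph{compatible}. We require that:
\begin{enumerate}
\item All entries of the moves lie in $\{0,\pm1,\pm2\}$.
\item Compatible moves have disjoint supports.
\item Each $v_j$ has a \emph{pivot}. This is a coordinate at which $v_j$ is $\pm1$ and every earlier move vanishes.
\end{enumerate}
A \emph{cube} of the system is a set $Q=z+\sum_{j\in I}[0,1]v_j$, where $z\in\Z^N$ and the moves in $I$ are pairwise compatible. Its weight $w(Q)$ is the least common multiple of the weights \eqref{eqn:weight} of its vertices.
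\end{definition}

To \emph{stabilize} a system is to add coordinates of multiplicity $1$ on which all moves vanish.

\begin{proposition}\label{prop:lattice}
Given a lattice system and $\Omega>0$, there are a stabilization of the system, a knot $K'\subset S^3$, and a free complex $C\simeq\CFK(K')$ with the following properties.
\begin{enumerate}
\item A basis of $C$ consists of the cubes of the system, together with elements having $\gr_U+\gr_V<-\Omega$.
\item A cube $Q$ has degree $\dim Q$ and weight $w(Q)$. Its boundary is $\partial_1Q$ plus a combination of its faces of odd codimension at least $3$.
\item There are bigraded chain maps $C\to R[V^{-1}]$ and $C\to R[U^{-1}]$ sending every vertex $z$ to $w(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{The link.} Put $\ell_j=\bn\cdot v_j$. Let $K\cup O_1\cup\dots\cup O_r$ be the connected sum along $K$ of the positive torus links $T(2,2|\ell_j|)$, with $O_j$ oriented so that $\lk(K,O_j)=\ell_j$. The $O_j$ bound disjoint disks, and we give them framing $0$.

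For each coordinate $i$, place an unknot $E_i$ of framing $-1$ in a separate ball. Form $J_j$ by sliding $O_j$ over each $E_i$ as many times as the $i$th entry of $v_j$ prescribes, with signs. Use bands that avoid $K$ and the interiors of the disks. For an entry $\pm2$, first join two adjacent push-offs into the unknotted $(2,-1)$-cable of $E_i$, and then attach this by one band. Delete the circles $E_i$ that correspond to pivots.

We claim that surgery on the $J_j$ and the remaining $E_i$ gives $S^3$. Undo the slides over the remaining $E_i$, which then split off. By Definition \ref{def:system}(3), $J_1$ is now isotopic to a push-off of its pivot circle, with framing $-1$. So the slides of the other components over that circle can be undone by sliding over $J_1$. Continuing with $J_2,J_3,\dots$ produces an unlink with all framings $-1$.

Next insert a $k$-clasp between $J_j$ and $J_{j'}$ for each incompatible pair. Add the circles that undo these clasps to the list of the $E_i$. Assign each of them a new coordinate of multiplicity $1$; this is the stabilization. Finally, band each $E_i$ to meridians of $K$ so that $\lk(K,E_i)=n_i$, and insert a $k'$-clasp between $E_i$ and $K$. This last step does not change the isotopy class of the framed link $L=\bigcup J_j\cup\bigcup E_i$.

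Surgery on $L$ is still $S^3$. Theorem \ref{thm:surgery} applies, with the basis consisting of the moves and the non-pivot coordinate vectors. Let $K'$ be the resulting knot.

\textbf{The cubes of the system.} Let $I$ be a set of pairwise compatible moves. In $K\cup J_I$ every clasp disappears. Each ball meets $J_I$ in at most one arc, which is unknotted. So $K\cup J_I$ is isotopic to $K\cup O_I$.

The positive link $T(2,2\ell)$ is an $L$-space link, with $H$-function
\[ H(s,s')=\max(0,\ \ell/2-s,\ \ell/2-s',\ -s-s'); \]
see \cite{GN1,GN2}. For fixed $s'$ this is a shift of the $H$-function of the unknot. So the part of $\CFL$ with $s'$ fixed has homology free of rank one over $R$, and is homotopy equivalent to $R$. Reversing the second component only exchanges its two variables. The connected sum formula \cite{OSlink,Zemsum} now gives $A_Q\simeq R$ for each cube $Q$ of the system.

The facet maps are nonzero, so they are monomials. Setting $V=1$ forgets $K$ and leaves the complexes of the unlink $J_I$. For an unlink, one of the two facet maps in each direction is a quasi-isomorphism. The same holds on setting $U=1$. By induction on dimension, the generator of $A_Q$ has degree $\dim Q$ and weight $w(Q)$.

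\textbf{The other cubes.} Every other $A_Q$ comes from a sublink $K\cup L_I$ that contains a clasp. Use a minimal model for its link Floer complex. By Theorem \ref{thm:surgery}(3), every generator of $A_Q$ satisfies
\[ \tfrac12(\gr_U+\gr_V)\le\delta_{\max}(K\cup L_I)+\max_z\bigl(\lambda_I(z)-\deg w(z)\bigr). \]
The last maximum is finite and independent of $k'$. If $L_I$ contains no $E_i$, it is also independent of $k$, because the new coordinates only increase $\deg w$.

By Lemma \ref{lem:clasp}, we may choose $k$ so that the right side is less than $-\Omega/2$ for all such sublinks containing no $E_i$. We then choose $k'$ so that the same holds for the sublinks that contain some $E_i$.

Replace each $A_Q$ by the model just described, using homological perturbation. The new differential still takes a cube only to its faces. Faces of even codimension are excluded by the parity of the gradings. This proves (1) and (2).

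For (3), invert $UV$ and filter by the dimension of $Q$. Each $A_Q$ then has homology $R[(UV)^{-1}]$, and the $E^1$ page is the cellular chain complex of a cubulation of $\mathbb R^N$. So every vertex is nonzero in the localized homology. Since $K'$ lies in $S^3$, we have $C[V^{-1}]\simeq R[V^{-1}]$. The resulting map $C\to R[V^{-1}]$ is nonzero on $z$, so by grading it sends $z$ to $w(z)$. The same argument applies to $U$.
\end{proof}

\section{Realization of the Classes of $\Falg$}\label{sec:realization}

We now build a lattice system around the core. Keep $P$ and $\cQ$ as in Section \ref{sec:cubical}. Let $A$ be a large integer, and let $M$ exceed the lengths of the arrows of $P$. Put
\[ B=A+t,\qquad n_*=(A+1)M+B+1. \]
Let $Z$ be the symmetric staircase whose full sequence is
\begin{equation}\label{eqn:Z}
(1,M)^{A+1},\quad (i+1,\ n_*+1-i)_{i=2}^{n_*-2},\quad (M,1)^{A+1}.
\end{equation}
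It depends only on $A$, $M$, and $t$. Take its head to be the first $2A+2$ generators, and set $T=Z[P]$. By Lemma \ref{lem:insert}, $T$ is knot-like and $[T]=[P]+[Z]$. It is also isomorphic to its conjugate. Write $p_0,p_1$ for the first two generators of its head, and $\bar p_0,\bar p_1$ for their conjugates.

\begin{proposition}\label{prop:realize}
For all sufficiently large $A$, the class $[P]+[Z]$ lies in $\cF$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{The lattice system}
To the variables of the core, add
\[ \ell_1\ge\dots\ge\ell_A,\qquad m_2\ge\dots\ge m_{n_*-2},\qquad r_1\ge\dots\ge r_A, \]
with a clause for every pair within each chain. In the \emph{initial state}, the core is at $\alpha_0$ and all new variables are $0$. In the \emph{final state}, the core is at $\alpha_1$ and all new variables are $1$.

Add clauses saying that a core variable or an $m_j$ can differ from its initial value only if $\ell_i=1$, for each $i$. Add clauses saying that $r_i=1$ forces each such variable to take its final value. Add also $r_j\le\ell_i$ for all $i$ and $j$. The solution complex consists of a path in the $\ell_i$, followed by the product of $\cQ$ with a path in the $m_i$, followed by a path in the $r_i$.

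There is one move for each variable, which raises that variable from $0$ to $1$. There are two further moves, $v_{\rm in}$ and $v_{\rm out}$. The move $v_{\rm in}$ leads from a starting vertex to the initial state, and $v_{\rm out}$ leads from the final state to an ending vertex. Two moves are compatible when each belongs to a core variable or to an $m_i$, and the two variables share no clause.

We define the moves by listing the coordinates and how they change. By \eqref{eqn:weight}, a coordinate of multiplicity $1$ has weight $U$, $1$, $V$ at the values $1$, $0$, $-1$. A coordinate of multiplicity $0$ has weight $1$ at $-1$ and $0$, and has weight divisible by $UV$ elsewhere. All coordinates other than the locks are $0$ at the starting vertex.

\begin{enumerate}
\item[(a)] \emph{Locks}, of multiplicity $0$. Consider the following affine functions $\psi$ of the variables: the constant $0$, each variable, and $\xi'-\xi$ for each clause $\xi\le\xi'$. For each $\psi$ take $h$ coordinates whose value at a state is $\psi-1$. The integer $h$ will be chosen later. Both $v_{\rm in}$ and $v_{\rm out}$ switch \emph{every} lock between $-1$ and $0$.

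\item[(b)] One coordinate of multiplicity $n_*$. It is raised by one by each of $v_{\rm in},m_2,\dots,m_{n_*-2},v_{\rm out}$.

\item[(c)] For each $m_i$, one coordinate of multiplicity $2$, which $m_i$ raises from $0$ to $1$.

\item[(d)] \emph{Working coordinates}, of multiplicity $1$. We write $x\to y$ for a coordinate that equals $x$ when its variable is $0$ and equals $y$ when its variable is $1$.

Each core variable, and also $m_2$, receives eight coordinates: one each of $0\to1$, $1\to0$, $0\to-1$, $-1\to0$, and two each of $-1\to1$, $1\to-1$. Together these eight leave the weight unchanged. In addition, $\mu_i$ receives one coordinate $0\to1$, and $\nu_i$ receives one coordinate $0\to-1$. Each $\rho_u$ receives $g$ coordinates $1\to0$ and $g$ coordinates $-1\to0$.

Add coordinates with constant values $\pm1$, so that exactly $A$ working coordinates equal $1$ and $B$ equal $-1$ when the core and the $m_i$ have their initial values. This is possible for large $A$. At the final values, $B$ of them equal $1$ and $A$ equal $-1$.

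The other moves load and unload these coordinates. The move $v_{\rm in}$ sets the $B$ initial values $-1$, and each $\ell_i$ sets one of the $A$ initial values $1$. Each $r_i$ returns one of the $A$ final values $-1$ to $0$, and $v_{\rm out}$ returns the $B$ final values $1$ to $0$.

\item[(e)] \emph{Reservoirs}, of multiplicity $1$. For each $i$, there are $M$ coordinates that $v_{\rm in}$ sends to $-1$ and $\ell_i$ returns to $0$. There are $M$ more that $r_i$ sends to $1$ and $v_{\rm out}$ returns to $0$.
\end{enumerate}

Conditions (1) and (2) of Definition \ref{def:system} are immediate. For (3), order the moves and choose their pivots as follows.
\begin{itemize}
\item First come the core moves, each with its coordinate $0\to1$.
\item Next come the $\ell_i$ and $r_i$, each with one of its own reservoirs.
\item Next come $v_{\rm in}$ and $v_{\rm out}$, with the coordinates $-1\to0$ and $0\to1$ of $m_2$, respectively.
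\item Last come the $m_i$, with the coordinates in (c).
\end{itemize}
So we have a lattice system. Any stabilizing coordinates are set to $0$ in what follows.

Let $\cW$ be the union of the solution complex and the two edges given by $v_{\rm in}$ and $v_{\rm out}$. It is made of cubes of the system. We call its starting and ending vertices its \emph{ends}, and its other vertices \emph{interior}.

Put $\tau=\sum_i\binom{n_i}2$. The ends have weights $V^\tau$ and $U^\tau$. By (b), interior vertices have weights divisible by $UV$. Along $\cW$, the moves change the weight as follows:
\begin{itemize}
\item $v_{\rm in}$ and each $\ell_i$ multiply it by $UV^{-M}$;
\item $m_i$ multiplies it by $U^{i+1}V^{-(n_*+1-i)}$;
\item each $r_i$ and $v_{\rm out}$ multiply it by $U^MV^{-1}$;
\item the core moves change it as they do in $\cQ$.
\end{itemize}
The first three items reproduce the steps of \eqref{eqn:Z}.

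The involution $z_i\mapsto n_i-1-z_i$ permutes the cubes and exchanges $U$ and $V$ in their weights. Let $\overline\cW$ be the image of $\cW$.

\begin{lemma}\label{lem:isolate}
The following statements hold, as do their conjugates.
\begin{enumerate}
\item Every cube of dimension at least $2$ has $\gr_U\le-2$.
\item A vertex with $\gr_U=0$ has weight divisible by $V^\tau$.
\item An edge of weight $UV^\tau$ with an endpoint of weight $V^\tau$ lies in $\cW$ or $\overline\cW$.
\item A cube that contains an interior vertex of $\cW$, but does not lie in $\cW$, has weight divisible by $(UV)^h$.
\item $\cW$ and $\overline\cW$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A core move has four entries $\pm2$, and $\binom{x+1}2+\binom{x+3}2\ge1$ for every integer $x$. Average over the vertices of a cube. This shows that the exponent of $U$ in its weight is at least twice the number of its core directions. A cube of dimension $d\ge2$ has at least $d-1$ core directions. So $\gr_U\le d-4(d-1)\le-2$.

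(2) Such a vertex has all coordinates in $\{-1,0\}$, so its weight is divisible by $V^\tau$. The weight equals $V^\tau$ exactly when all coordinates other than the locks vanish.

(3) Let $z$ be the endpoint of weight $V^\tau$. We go through the possible directions. A core direction gives an exponent of $U$ of at least $2$, by the proof of (1). A direction $\ell_i$ or $r_i$ changes at least two coordinates of multiplicity $1$, and none of higher multiplicity. It therefore multiplies the weight by a monomial of degree at least $2$. Subtracting $m_i$, $v_{\rm in}$, or $v_{\rm out}$ raises the exponent of $V$. Adding $m_i$ raises the exponent of $U$ by at least $2$, through (b) and (c).

It remains to consider adding $v_{\rm in}$ or $v_{\rm out}$. Here (b) contributes a factor of $U$, so every lock must stay in $\{-1,0\}$. Since every lock is changed, this determines $z$. So there is at most one such edge in each of these two directions. They are the first edge of $\cW$ and the conjugate of its last edge.

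(4) Let $z$ be an interior vertex of the cube. If some lock lies outside $\{-1,0\}$ at a neighbor of $z$ in the cube, we are done. Suppose not. Then each edge of the cube at $z$ in the direction of a variable leads to another solution. Compatible variables share no clause, so a cube in such directions lies in $\cW$.

The directions $v_{\rm in}$ and $v_{\rm out}$ are compatible with nothing. The locks for $\psi=0$ exclude the neighbors $z+v_{\rm in}$ and $z-v_{\rm out}$. The locks for the variables allow $z-v_{\rm in}$ only at the initial state, and $z+v_{\rm out}$ only at the final state. So again the cube lies in $\cW$, a contradiction.

(5) The weights distinguish ends from interior vertices. The locks for $\psi=0$ equal $-1$ on the interior of $\cW$ and $0$ at its ends. For $\overline\cW$ these values are reversed.
\end{proof}

\subsection{The subcomplex spanned by $\cW$}
Let $C$ be a complex given by Proposition \ref{prop:lattice} for this system. The cubes of $\cW$ span a subcomplex $C_\cW$. We must account for the terms of codimension at least $3$ in its differential.

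\begin{lemma}\label{lem:window}
There are chain maps $f\colon T\to C_\cW/UV$ and $\gamma\colon C_\cW/UV\to T$ that match $p_0$ and $\bar p_0$ with the ends of weights $V^\tau$ and $U^\tau$. The same holds for $\overline\cW$.
\end{lemma}

\begin{proof}
Let $C'$ be spanned by the cubes on which some $\rho_u$ is identically $1$. A face $Q'\subset Q$ of codimension $2j+1$ can occur in $\partial Q$ only with coefficient $(UV)^{-j}w(Q)/w(Q')$. If $Q'$ is in $C'$ and $Q$ is not, then $(UV)^g$ divides $w(Q)/w(Q')$. Since $g>j$, the coefficient vanishes modulo $UV$. So $C''=C_\cW/C'$ is a direct summand of $C_\cW$ modulo $UV$. We claim that a change of basis fixing the vertices turns the differential of $C''$ into $\partial_1$.

First consider cubes with no direction $\rho_u$. These have dimension at most $3$. Those of dimension $3$ have the form $Q=F\times e$, where $F$ is a square of the $(\mu,\nu)$-grid and $e$ is an edge of the $m$-path. Let $c$ be the lowest corner of $F$, and let $e_+$ be the later endpoint of $e$.

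The extra term in $\partial Q$ is a combination of vertices, of weight $w(Q)/UV$. The faces of $Q$ whose weights divide $w(Q)/UV$ form a connected complex containing $c\times e$. So by adding edges to the basis element $Q$, we can make the extra term zero or a multiple of $c\times e_+$. In the latter case we remove it by adding $c\times e_+$ to the basis element $F\times e_+$, which has the same bigrading. Among the cubes now under consideration, this affects only the next one along the $m$-path. We proceed along the path in order.

Now treat the cubes $Q$ having a direction $\rho_u$, by induction on dimension. The faces of $Q$ that survive in $C''$ form an acyclic complex under $\partial_1$. Indeed, the direction $\rho_u$ contributes a tensor factor $R\xrightarrow{1}R$. By induction, $\partial=\partial_1$ on the proper faces. So $\partial Q+\partial_1Q$ is a $\partial_1$-cycle supported in codimension at least $3$. It equals $\partial_1\eta$ for some $\eta$ supported in codimension at least $2$. Replace $Q$ by $Q+\eta$. This proves the claim.

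Thus $C''$ is $C_\cQ\otimes Z'$ with the head and tail of $Z$ attached at $\alpha_0$ and $\alpha_1$. Tensor the maps of Lemma \ref{lem:core} with the identity of $Z'$, and extend them by the identity on the head and tail. This gives $f$ and $\gamma$.

The argument used only Proposition \ref{prop:lattice}(2), which is invariant under conjugation. Since $\overline T\cong T$, it also applies to $\overline\cW$.
\end{proof}

\subsection{The local equivalence}
The vertical complex of $T$ splits as $\F[V]p_0\oplus T'$. Here $T'$ has torsion homology and has the arrow $\bar p_1\to V\bar p_0$ as a direct summand. Choose a homogeneous contraction $H$ of $T'[V^{-1}]$ with $H(\bar p_0)=V^{-1}\bar p_1$. Choose $e\ge1$ so that $V^eH$ preserves $T'$.

Choose $\Omega>2\tau$ so large that every homogeneous element of $T$ with $\gr_U+\gr_V<-\Omega$ lies in $(U^{e+1},V^{e+1})T$. Neither $T$ nor the number of moves depends on $h$. So we may choose $h$ so that every cube of weight divisible by $(UV)^h$ has $\gr_U+\gr_V<-\Omega$. Call a basis element \emph{deep} if it satisfies this inequality.

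\begin{proof}[Proof of Proposition \ref{prop:realize}]
Let $K'$ and $C$ be given by Proposition \ref{prop:lattice} for these choices. Lemma \ref{lem:window} gives a chain map $f\colon T\to C/UV$. We construct a chain map in the other direction.

Let $\phi_V\colon C\to\F[V^{\pm1}]$ be the reduction modulo $U$ of the first map in Proposition \ref{prop:lattice}(3). Define $\phi_U$ in the same way from the second. The map $\phi_V$ can be nonzero only on basis elements with $\gr_U=0$. By Lemma \ref{lem:isolate}(1) and parity, these are vertices or deep elements. By Lemma \ref{lem:isolate}(2) and the choice of $\Omega$, the values of $\phi_V$ are divisible by $V^\tau$.

Define a linear map $\gamma\colon C/UV\to T$ as follows. On the disjoint complexes $\cW$ and $\overline\cW$, use Lemma \ref{lem:window}. On every other basis element $y$, set
\begin{equation}\label{eqn:gamma}
\gamma(y)=V^{-\tau}\phi_V(y)\,p_0+U^{-\tau}\phi_U(y)\,\bar p_0 .
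\end{equation}
This formula also holds at the ends of $\cW$ and $\overline\cW$. In each of these two complexes, the only cube with $\gr_U=0$ is an end. So modulo $U$, the coefficient of $p_0$ in $\gamma$ is the cocycle $V^{-\tau}\phi_V$ on all of $C$. The conjugate statement holds as well.

Let $\theta=\partial\gamma+\gamma\partial$. There are three cases for a basis element $y$.
\begin{itemize}
\item If $y$ lies in $\cW$ or $\overline\cW$, then $\theta(y)=0$.
\item If $y$ is deep, then $\theta(y)\in(U^{e+1},V^{e+1})T$.
\item Otherwise, $\theta(y)\in U^2\cR\,p_0+V^2\cR\,\bar p_0$.
\end{itemize}
To see the last case, note that $y$ is a cube. By Lemma \ref{lem:isolate}(4), it meets $\cW\cup\overline\cW$ at most in ends. So \eqref{eqn:gamma} holds on all of its faces, and $\theta(y)=\gamma(\partial y)$ is a combination of $p_0$ and $\bar p_0$. The coefficient of $p_0$ is divisible by $U$, since $\phi_V$ is a cocycle.

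Suppose that coefficient were exactly $U$. Then $y$ would have bigrading $(-1,1-2\tau)$. By Lemma \ref{lem:isolate}(1), it would be an edge of weight $UV^\tau$. It would also have an endpoint of weight $V^\tau$, contrary to Lemma \ref{lem:isolate}(3). The coefficient of $\bar p_0$ is handled by conjugation.

Thus $\theta=\theta_U+\theta_V$, where $\theta_U$ and $\theta_V$ are chain maps into the subcomplexes $UT$ and $VT$. Because $\phi_V$ is a cocycle, $\theta_V$ has no component along $p_0$, and so takes values in $VT'$. In each of the three cases, $\eta_V=H\theta_V$ again takes values in $VT'\subset T$. It satisfies $\partial\eta_V+\eta_V\partial=\theta_V$. Define $\eta_U$ by conjugation.

Then $\gamma'=\gamma+\eta_U+\eta_V$ is a chain map $C/UV\to T$, and it agrees with $\gamma$ on $\cW$. In particular, $\gamma'f(p_0)=p_0$. The vertical homologies of $T$ and $C/UV$ are both $\F[V]$ modulo torsion, and $p_0$ generates the former. So $f$ and $\gamma'$ induce isomorphisms between them. Hence
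\[ [\CFK(K')/UV]=[T]=[P]+[Z]. \qedhere \]
\end{proof}

The main theorem now follows by applying the proposition twice.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) holds by definition. The implication (2)$\Rightarrow$(3) follows from Theorem \ref{thm:DHST} and Lemma \ref{lem:partial}.

Assume (3). Tensor $S$ with a suitable number of copies of the complex of a trefoil or its mirror, and pass to the standard representative. This preserves condition (3) and changes $[S]$ by an element of $\cF$. So we may assume that $\tau(S)=0$.

Choose $q$ and $k$ as in Lemma \ref{lem:climb}, and let $Y$ be given by \eqref{eqn:Y}. The same $q$ and $k$ serve for the trivial complex, for which $P=Y$. Choose $A$ and $M$ large enough for both $P=Y[S]$ and $P=Y$. The staircase $Z$ is then the same in the two cases. By Proposition \ref{prop:realize},
\[ [S]+[Y]+[Z]\in\cF\qquad\text{and}\qquad[Y]+[Z]\in\cF. \]
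Let $K_1$ and $K_0$ be knots realizing these two classes. Then $K_1\mathbin{\#}-K_0$ realizes $[S]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Lift the standard complex to $R$ without adding any arrows. If all entries are positive, then $\hat\partial^2=0$. If no entry is $\pm1$, then every term of $\hat\partial^2$ is divisible by $U^2V^2$. In both cases Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
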